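\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=4cm,right=4cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{set}[equation]{Setup}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\RP}{\mathbb R\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[Separating morphisms and ambient pencils]{Separating morphisms of lowest degree and pencils on the ambient surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Manzaroli assert that a separating real curve with $l$ real components, lying on a suitable surface, has no separating morphism of degree $l$ when $l$ is in a certain range. We show that both fail as stated on the quadric hyperboloid, and we prove a corrected version by one short argument that does not use complex orientations. Throughout the original range, such a morphism is cut out by a pencil on the surface with a base point on every oval, which is impossible if there are enough ovals. This gives the original obstructions on the plane and on the ellipsoid, in larger ranges that are sharp in even degree.

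\medskip\noindent
R\'ESUM\'E. Nous donnons des contre-exemples \`a deux th\'eor\`emes de Manzaroli sur les morphismes s\'eparants de degr\'e minimal, puis une preuve courte d'un \'enonc\'e corrig\'e. Celui-ci contient les obstructions annonc\'ees pour le plan et l'ellipso\"ide, avec des bornes optimales en degr\'e pair.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By a \textit{real variety} we mean a complex projective variety $X$ together with an anti-holomorphic involution, whose fixed locus is written $\R X$. Non-singular curves and surfaces are assumed connected. A non-singular real curve $C$ is \textit{separating}, or of \textit{type I}, when $C\setminus\R C$ is disconnected. Throughout, $l$ is the number of connected components of $\R C$.

\begin{defn}
A real morphism $f:C\to\CP^1$ is called \textit{separating} when the preimage of $\RP^1$ is exactly $\R C$.
\end{defn}

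Such a morphism has degree at least $l$. The main results of Manzaroli's paper \cite{Man24}, Theorems 1.13 and 1.15, give numerical conditions on a curve in a surface which are meant to exclude the degree $l$. (We quote statements and numbering from the arXiv version.)

\textbf{These two theorems cannot be proved at full strength, because they are false as stated}; see Example \ref{exa:counter}. We prove a replacement, Theorem \ref{thm:main}. Under the original hypotheses, it shows that every exception is the restriction of a pencil of curves on the surface. It gives the original conclusion once the lower bound on $l$ is replaced by a lower bound on the number of null-homologous components of $\R C$. The consequences drawn in \cite{Man24} for the plane and the ellipsoid follow with no additional hypothesis.

\subsection{Organisation of the paper}
Section \ref{sub:plane} describes the result for plane curves, and Section \ref{sub:earlier} reviews the earlier work on which we draw. The general statements are in Section \ref{sub:statement} and their proofs in Section \ref{sub:proof}. Section \ref{sub:exa} contains the counterexamples, the applications, and curves attaining our bounds.

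\subsection{Real plane curves and totally real pencils}\label{sub:plane}
In the plane, no lower bound is needed.

\begin{prop}[Particular case of Theorem \ref{thm:main}]\label{prop:plane}
A non-singular separating plane curve of degree $d\geq3$ with
$$l<\Big\lfloor \frac{d^2}{4}\Big\rfloor$$
has no separating morphism of degree $l$.
\end{prop}

This contains \cite[Proposition 1.2]{Man24}, whose hypotheses force $l\leq s^2+s-3$ for $d=2s+1$, and $l\leq s^2-s-2$ for $d=2s$. It also covers the quintic with five components, which is treated separately in \cite[Example 2.2]{Man24}. For even $d$ the bound is optimal; see Example \ref{exa:sharp}.

Following \cite{Man24}, call a real pencil of plane curves \textit{totally real} for $C$ if it has no base point on $C$ and its real members meet $C$ at real points only. Such a pencil of degree $k$ defines a separating morphism of degree $kd$. We therefore recover \cite[Corollary 1.6]{Man24} in a larger range.

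\begin{cor}
For a curve as in Proposition \ref{prop:plane}, the degree $k$ of any totally real pencil satisfies $kd>l$.
\end{cor}

\subsection{Generalities and earlier work}\label{sub:earlier}
Every separating curve has a separating morphism, by Ahlfors \cite{Ahl50}. Gabard \cite{Gab06} found one of degree at most $\frac{g+l+1}{2}$, where $g$ is the genus, and Coppens \cite{Cop13} studied which minimal degrees occur. In the language of Kummer and Shaw \cite{KS20b}, our question is whether $(1,\dots,1)$ lies in the separating semigroup, as the next remark shows.

\begin{rem}\label{rem:cover}
A separating morphism $f$ is unramified along $\R C$; cf.\ \cite[Theorem 2.19]{KS20a}. Indeed, in real local coordinates $f$ reads $z\mapsto\pm z^e$, and $z^e$ is real for some small non-real $z$ unless $e=1$. So each component of $\R C$ covers $\RP^1$. If $\deg f=l$, each component is mapped diffeomorphically onto $\RP^1$.
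\end{rem}

The argument of \cite{Man24} rests on a theorem of Orevkov \cite[Theorem 3.2]{Ore21}, itself derived from Abel's theorem and Poincar\'e residues. One compares two orientations of $\R C$ along a fibre of $f$, and draws auxiliary curves through the points where they disagree. We use neither that theorem, nor orientations, nor a choice of points, and we treat the two cases of \cite{Man24} at once.

Our ingredients have the following sources. Extending a pencil of small degree from a curve to a surface is a known theme in complex geometry; see Serrano \cite{Ser87}, Paoletti \cite{Pao95} and, recently, Geiger and Kretschmer \cite[Section 5]{GK26}. The rank two bundle below is the one used by Lazarsfeld \cite{Laz86}, \cite[Exercise 4.12]{Laz97}. It is often studied through Bogomolov's instability theorem. Here it is enough to compute an Euler characteristic and use self-duality, a device going back to Schwarzenberger \cite{Sch61}. Finally, the classical fact that an oval meets a real curve an even number of times is applied to separating morphisms in \cite[Example 3.4 and Section 4]{Ore21} and in \cite{Man26}. No result of these papers is assumed in our proofs.

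\subsection{Statement of the main results}\label{sub:statement}
For a divisor $A$ on a smooth surface $X$, write
$$N(A)=\frac{A^2-A.K_X}{2},\qquad \chi(A)=\chi(\cO_X(A))=\chi(\cO_X)+N(A).$$

\begin{set}\label{set}
Let $C$ be a non-singular separating curve on a smooth real surface $X$. Let $D_0,D_1$ be real effective divisors, possibly zero, with $2D_0+D_1\in|C+K_X|$. Suppose that
\begin{enumerate}
\item $\chi(\cO_X)\geq1$;
\item the integer $\kappa=K_X^2-K_X.D_0$ is positive;
\item $-K_X.A\geq0$ for every effective divisor $A$.
\end{enumerate}
Put $m=0$ if $D_1=0$, and $m=\min(N(D_1)-1,\,l-1)$ otherwise. We call \textit{oval} a component of $\R C$ whose class in $H_1(\R X;\mathbb Z/2)$ is zero, and we denote by $l_0$ the number of ovals.
\end{set}

In \cite{Man24} it is required that $K_X^2\geq0$ and $-K_X.D_0>0$, which gives (2). It is also required that $C$ is not a component of $2D_0+D_1$, that $D_1$ is reduced, and that $N(D_0)$ is maximal. Let $\varepsilon\in\{0,1\}$ be the parity of $l-m$. Theorems 1.13 and 1.15 of \cite{Man24} then assert that no separating morphism of degree $l$ exists in the following respective cases.
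\begin{enumerate}
\item[(A)] $D_1=0$ and
$$1-\varepsilon+\frac{D_0^2+D_0.K_X}{2}<\Big\lfloor\frac l2\Big\rfloor<N(D_0).$$
\item[(B)] $D_1\neq0$, $\ -K_X.D_1>0$, $\ D_1^2<l$ and
$$\max\Big(\Big\lfloor\frac{D_1^2-m}{2}\Big\rfloor,\ 1-\varepsilon+\frac{D_0^2+D_0.K_X}{2}\Big)<\Big\lfloor\frac{l-m}{2}\Big\rfloor<N(D_0).$$
\end{enumerate}
Beyond Setup \ref{set}, we keep only the right-hand inequalities. Both read
\begin{equation}\label{eq:old}
l<2N(D_0)+m.
\end{equation}

\begin{thm}\label{thm:main}
In Setup \ref{set}, suppose that \eqref{eq:old} holds or, more generally, that
\begin{equation}\label{eq:new}
l<2\chi(D_0)+\frac{C.D_1}{2}.
\end{equation}
\begin{enumerate}
\item[(a)] Any separating morphism $C\to\CP^1$ of degree $l$ is the restriction of a real pencil on $X$ which has no fixed component and has a base point on every oval. The class $M$ of this pencil is such that $D_0+D_1-M$ is effective and
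$$l_0\leq M.C-l\leq M^2.$$
\item[(b)] If $l_0\,(D_0-K_X)^2>l^2$, then $C$ has no separating morphism of degree $l$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
In Setup \ref{set}, suppose that \eqref{eq:old} holds and that at most one component of $\R C$ is not an oval. If $D_1\neq0$, suppose also that $m\leq\kappa-2$. Then $C$ has no separating morphism of degree $l$.
\end{cor}

Thus \cite[Theorem 1.13]{Man24} is true whenever $l_0\geq l-1$. So is \cite[Theorem 1.15]{Man24} if moreover $m\leq\kappa-2$, for instance if $m<K_X^2$. These conditions are automatic in the applications of \cite{Man24} to the plane and the ellipsoid. Example \ref{exa:counter} shows that the condition on ovals cannot be omitted. We do not know whether the condition on $m$ can be omitted when $N(D_0)$ is maximal.

\section{Theorem \ref{thm:main} and applications}
Besides Riemann--Roch, adjunction and Serre duality, we use two textbook results.
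\begin{itemize}
\item The Hodge index theorem \cite[V.1.9 and V.1.9.1]{Har77}: if $M,A$ are divisors on $X$ and $M^2>0$, then $M^2A^2\leq(M.A)^2$.
\item Clifford's theorem \cite[IV.5.4]{Har77}: a line bundle $L$ on $C$ with $h^0(L)>0$ and $h^1(L)>0$ satisfies $h^0(L)-1\leq\frac12\deg L$.
\end{itemize}
The second serves only to compare \eqref{eq:old} with \eqref{eq:new}.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sub:proof}
Write $K=K_X$ and $B=D_0+D_1$. By (3), an effective canonical divisor would have non-positive intersection with a hyperplane section. It would then be zero, against (2). Hence
\begin{equation}\label{eq:van}
H^0(X,K-A)=0\quad\text{for every effective divisor }A\geq 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:new}, and let $f$ be a separating morphism of degree $l$. Write $f=[u:v]$, where $u,v$ are real sections of $F=f^*\cO(1)$ without common zeros.

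\smallskip
\textbf{The morphism extends.} Define $\cE$ by the exact sequence
$$0\longrightarrow\cE\longrightarrow\cO_X^{\oplus2}\xrightarrow{\ (P,Q)\,\mapsto\, vP|_C-uQ|_C\ }F\longrightarrow0.$$
In a suitable local basis of $\cO_X^{\oplus2}$, the subsheaf $\cE$ is $\cO_X\oplus\cO_X(-C)$. So $\cE$ is locally free of rank two with determinant $\cO_X(-C)$, and $\cE^\vee\simeq\cE(C)$. Since $C+K-B\sim D_0\leq B$, Serre duality gives
$$h^2(\cE(B))=h^0(\cE(D_0))\leq h^0(\cE(B)).$$
It also gives $\chi(B-C)=\chi(D_0)$. By adjunction, $\chi(B|_C)=B.C-\frac12(2D_0+D_1).C=\frac12C.D_1$. As $\chi(B)=\chi(B-C)+\chi(B|_C)$, we get
$$2h^0(\cE(B))\geq\chi(\cE(B))=2\chi(B)-\chi(B|_C)-l=2\chi(D_0)+\frac{C.D_1}{2}-l>0.$$
Thus there is a non-zero pair $(P,Q)$ of sections of $\cO_X(B)$ with $vP=uQ$ on $C$. Taking its real or imaginary part, we may assume that it is real. If one of $P,Q$ vanished on $C$, both would. This is impossible, because $H^0(X,B-C)=H^0(X,K-D_0)=0$ by \eqref{eq:van}.

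Let $Z$ be the greatest common divisor of the divisors of $P$ and $Q$. It is real and does not contain $C$. Dividing by a real equation of $Z$, we obtain real sections $p,q$ of $M=B-Z$, with finitely many common zeros, such that $vp=uq$ on $C$. They span the required pencil.

\smallskip
\textbf{Counting base points.} Since $u,v$ have no common zero,
$$p|_C=ru,\qquad q|_C=rv$$
for a non-zero real section $r$ of $\cO_C(M)\otimes F^{-1}$. The zeros of $r$ are the base points lying on $C$, and there are $M.C-l$ of them, counted with multiplicity. At each $x\in C$,
$$\operatorname{ord}_xr=\dim\cO_{C,x}/(p,q)\leq\dim\cO_{X,x}/(p,q).$$
Summing over $x$ gives $M.C-l\leq M^2$.

The real line bundle on $\R X$ defined by $M$ is trivial over any oval, since its first Stiefel--Whitney class vanishes on a null-homologous circle. So $p$ has an even number of zeros on the oval, counted with multiplicity. But $u$ has exactly one, by Remark \ref{rem:cover}. Therefore $r$ vanishes on every oval, and $l_0\leq M.C-l$. This proves (a).

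\smallskip
\textbf{The obstruction.} The pencil has no fixed component, so $M$ meets every effective divisor non-negatively. Also $-K.M\geq0$ by (3). From $C-M\sim D_0-K+Z$ and (a), we deduce
$$0\leq M.(D_0-K)\leq M.(C-M)\leq l.$$
Under the hypothesis of (b), both $l_0$ and $(D_0-K)^2$ are positive. Then $M^2\geq l_0>0$, and the Hodge index theorem yields
$$l_0\,(D_0-K)^2\leq M^2\,(D_0-K)^2\leq l^2,$$
a contradiction. This proves (b).

\smallskip
\textbf{Comparing the bounds.} It remains to see that \eqref{eq:old} implies \eqref{eq:new}. By (1), it is enough to show that $m\leq\frac12C.D_1$, which is clear if $D_1=0$. In general, \eqref{eq:van} shows that $h^2(X,D_1)=0$. It also shows that sections of $D_1$ and of $2D_0$ restrict injectively to $C$, since $D_1-C\sim K-2D_0$ and $2D_0-C\sim K-D_1$. Hence $L=\cO_C(D_1)$ has $h^0(L)>0$ and $h^1(L)=h^0(\cO_C(2D_0))>0$. By (1) and Clifford's theorem,
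$$m\leq N(D_1)\leq h^0(X,D_1)-1\leq h^0(L)-1\leq\frac{C.D_1}{2}.$$
This completes the proof.
\end{proof}

\begin{rem}\label{rem:one}
Suppose that \eqref{eq:new} holds, that $l_0\geq l-1$, and that
$$(D_0-K)^2\geq\max(l+2,\,5).$$
Then there is no separating morphism of degree $l$. For $l\geq3$ this follows from (b) and $(l-1)(l+2)>l^2$, and for $l=2$ from (b) and $5>4$. For $l=1$, note that a non-zero section of $C+K$ restricts to a non-zero holomorphic form on $C$, by \eqref{eq:van}. So $C$ is not rational and has no morphism of degree one to $\CP^1$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:old},
$$(D_0-K)^2=2N(D_0)+\kappa\geq l+1-m+\kappa.$$
The case $l=1$ is excluded as in Remark \ref{rem:one}, so let $l\geq2$. If $D_1\neq0$, the right-hand side is at least $l+3\geq5$. If $D_1=0$, it is at least $l+2$; moreover $2N(D_0)>l\geq2$ gives $2N(D_0)+\kappa\geq5$. In both cases Remark \ref{rem:one} applies.
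\end{proof}

\subsection{Examples and Applications}\label{sub:exa}
We begin with the counterexamples to \cite[Theorems 1.13 and 1.15]{Man24}.

\begin{exa}\label{exa:counter}
Let $X=\CP^1\times\CP^1$ with the standard conjugation on each factor, that is, the quadric hyperboloid. Let $d\in\{4,5\}$. The graphs of $d$ distinct rotations of the circle $\RP^1$ are pairwise disjoint, and they are the real parts of $d$ real curves of bidegree $(1,1)$. Let $G(x,y)$ be the product of the equations of these curves. It has two properties:
\begin{itemize}
\item for each $x\in\RP^1$, the binary form $G(x,\cdot)$ has $d$ distinct real roots;
\item on $\R X$, it vanishes transversally along $d$ disjoint circles.
\end{itemize}
By compactness, both survive a small real perturbation of $G$. Choose one which defines a non-singular curve $C$ of bidegree $(d,d)$. Then $l=d$, and the first projection $f:C\to\CP^1$ is a separating morphism of degree $l$. In particular $C$ is separating.

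Yet all the hypotheses of \cite{Man24} hold. We have $\chi(\cO_X)=1$ and $K_X^2=8$, and $-K_X$ is ample. The class $C+K_X$ has bidegree $(d-2,d-2)$. So $D_0$ has bidegree $(a,b)$ with $a,b\leq1$, and $N(D_0)=ab+a+b$ is maximal when $D_0$ is a real curve of bidegree $(1,1)$. For this choice,
$$-K_X.D_0=4,\qquad N(D_0)=3,\qquad \frac{D_0^2+D_0.K_X}{2}=-1.$$
\begin{itemize}
\item If $d=4$, then $D_1=0$ and $\varepsilon=0$. Condition (A) reads $0<2<3$.
\item If $d=5$, take for $D_1$ a smooth real curve of bidegree $(1,1)$. Then $-K_X.D_1=4$, $D_1^2=2<5$, $m=2$ and $\varepsilon=1$. The displayed condition in (B) reads $\max(0,-1)<1<3$.
\end{itemize}
In agreement with Theorem \ref{thm:main}, the morphism $f$ comes from a pencil on $X$, and $l_0=0$.
\end{exa}

\begin{rem}
The step that fails in \cite[Section 2.1]{Man24} is the last one, where two distinct curves of class $D_0$ are taken to have at most $D_0^2$ common points. They may share a component. In Example \ref{exa:counter}, a fibre of $f$ lies on a line $\{x\}\times\CP^1$, and every curve of bidegree $(1,1)$ through two points of the fibre contains that line. Orevkov's theorem is not affected.
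\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Let $H$ be a real line. For $d=2s+1$, take $D_0=(s-1)H$ and $D_1=0$. Then \eqref{eq:new} reads $l<s^2+s$, and $(D_0-K)^2=(s+2)^2$. For $d=2s$, take $D_0=(s-2)H$ and $D_1=H$. Then \eqref{eq:new} reads $l<s^2$, and $(D_0-K)^2=(s+1)^2$.

In both cases Setup \ref{set} holds, \eqref{eq:new} is the hypothesis $l<\lfloor d^2/4\rfloor$, and $(D_0-K)^2\geq\max(l+2,5)$. Two homologically non-trivial circles in $\RP^2$ always meet, so $l_0\geq l-1$. We conclude by Remark \ref{rem:one}.
\end{proof}

Next let $X$ be the quadric ellipsoid, the complexification of the unit sphere of $\R^3$. A curve of bidegree $(d,d)$ on $X$ has class $dH$, where $H$ is a real plane section.

\begin{cor}\label{cor:ell}
A non-singular separating curve of bidegree $(d,d)$ on the ellipsoid, with $d\geq2$ and $l<d^2/2$, has no separating morphism of degree $l$.
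\end{cor}

\begin{proof}
We have $H^2=2$, $K=-2H$ and $\chi(aH)=(a+1)^2$. Write $d=2s+\delta$ with $\delta\in\{0,1\}$, and take $D_0=(s-1)H$ and $D_1=\delta H$. Then Setup \ref{set} holds, and the right-hand side of \eqref{eq:new} is $2s^2+\delta d\geq d^2/2$. As $\R X$ is a sphere, $l_0=l$. Finally $(D_0-K)^2=2(s+1)^2>l$, so Theorem \ref{thm:main}(b) applies.
\end{proof}

This contains \cite[Corollary 2.5]{Man24}, where $l<2s^2-2$ for $d=2s$, and $l<2s^2+1$ for $d=2s+1$. We end by showing that Proposition \ref{prop:plane} and Corollary \ref{cor:ell} are optimal for every even degree $d=2s$.

\begin{exa}\label{exa:sharp}
Let $X$ be the plane or the ellipsoid, with $H$ as above, and put $n=s^2H^2$. Choose real sections $P_0,P_1$ of $sH$ whose zero sets meet transversally in $n$ real points. Unions of general real lines, respectively of general great circles, will do. Let $P_2$ be a real section of $sH$ vanishing at none of these points.

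The real morphism $\pi=[P_0:P_1:P_2]:X\to\CP^2$ is finite of degree $n$, and it is a local isomorphism at the $n$ real preimages of $[0:0:1]$. Hence the preimage of a small disc $\Delta\subset\RP^2$ around that point consists of $n$ disjoint discs of $\R X$, each mapped diffeomorphically onto $\Delta$.

Let $\Gamma$ be a general real conic with $\emptyset\neq\R\Gamma\subset\Delta$. By Bertini's theorem, $C=\pi^{-1}(\Gamma)\in|dH|$ is non-singular. Its real part is $\pi^{-1}(\R\Gamma)$, which consists of $n$ ovals. So $\pi:C\to\Gamma\simeq\CP^1$ is a separating morphism of degree $l=n$. This number is $d^2/4$ in the plane and $d^2/2$ on the ellipsoid.
\end{exa}

\end{document}
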